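\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Time Periodic Solutions of Viscous Conservation Laws\\
on the Half-Line and the Threshold for Steady Streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fokas and Stuart modelled steady streaming by the Burgers equation on the half-line with a sinusoidal boundary value. We treat this problem for an arbitrary smooth flux and for periodic boundary values of arbitrary shape and size. We classify all bounded time periodic solutions, show that each is globally stable, and determine the limit near the wall of every solution whose initial value converges at infinity. It turns out that the problem of Fokas and Stuart is solvable if and only if the drift towards the wall exceeds a critical value. We express this value through a continued fraction and compute its asymptotics for small and for large amplitudes. At the critical value a shock leaves the wall logarithmically in time.
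\end{abstract}

\section{Introduction}

A viscous fluid which oscillates along a wall acquires a mean velocity, and this velocity survives at the edge of the oscillatory boundary layer. The effect is called steady streaming. Stuart (1966) explained how the mean flow is brought to rest in a second, much thicker layer. Fokas and Stuart (2004) reproduced both layers in the model
$$u_t+(\beta u-c)u_x=\tfrac12u_{xx},\qquad x>0,\eqno(1.1)$$
$$u(0,t)=\cos t,\qquad u(\infty,t)=0,\qquad u(x,t+2\pi)=u(x,t).\eqno(1.2)$$
They used the Cole--Hopf transformation and a Fourier series, and concluded that the problem is well posed. For $c=k\beta^2$, $k\ne1/8$ and $\beta\to0$ they obtained the inner and outer approximations
$$e^{-x}\cos(t-x),\qquad \frac{2k\beta}{1+(8k-1)e^{2cx}}.\eqno(1.3)$$

For $0<k<1/8$ the second expression has a pole at a positive $x$. The Cole--Hopf transformation produces a regular solution only from a solution of the heat equation which does not vanish, and this condition was not examined. Thus one must first ask which values at infinity are compatible with a given oscillation of the wall. We answer this question for
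$$u_t+f(u)_x=\tfrac12u_{xx},\quad x>0,\qquad u(0,t)=g(t)=g(t+T),\eqno(1.4)$$
where $f$ and $g$ are any $C^2$ functions. Any other positive viscosity reduces to $\frac12$ by scaling $x$.

For constant $g$ the boundary layers satisfy an ordinary differential equation. Their stability and their interaction with waves were studied by Liu and Nishihara (1997), Liu, Matsumura and Nishihara (1998), and Freist\"uhler and Serre (2001). Liu and Yu (1997) found that the wall makes a stationary shock drift logarithmically.

For periodic $g$ the closest work is that of Yuan (2025). In the viscous case it assumes that $g$ is close to its mean and that the characteristics always enter the domain. Under these assumptions a periodic solution is constructed, which is unique among small solutions. Its superposition with a receding shock is shown to be stable under small perturbations, and the stationary viscous shock is left open.

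In sections 2 and 3 we solve the periodic problem for (1.4) with no assumption of smallness, of convexity, or on the sign of $f'(g)$. The main result is Proposition 3.1. It shows that the periodic solutions are classified by one monotone function $F$, the mean flux through the wall, and that they attract all solutions with a limit at infinity. Monotone boundary fluxes of this type are known in the inviscid theory (Andreianov and Sbihi 2015; Guerand 2016; Forcadel, Imbert and Monneau 2023). They also arise from time periodic junction conditions (Galise, Imbert and Monneau 2014).

In section 4 we prove that (1.1)--(1.2) has a solution precisely when $c$ exceeds a number $c_*(\beta)>0$. We also settle the case of the stationary viscous shock for the Burgers flux, with data of any size. In sections 5 and 6 we show that
$$c_*=\frac{\beta^2}{8}-\frac{\beta^4}{64\sqrt2}+O(\beta^6)\quad(\beta\to0),\qquad
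c_*=C_1\beta-\frac{C_2\log\beta+C_3+o(1)}{\beta}\quad(\beta\to\infty),$$
with explicit constants, and we replace (1.3) by an approximation which is uniform in $x$ and remains valid down to the threshold. We do not study the profiles of moving shocks.

\section{From the Solution to the Flux through the Wall}

All solutions of (1.4) are real and bounded. Periodic means $T$-periodic in $t$, the mean over a period is $\langle\cdot\rangle$, and $s_+=\max(s,0)$.

We use the following standard facts (Ladyzhenskaya, Solonnikov and Ural'tseva 1968). Each initial value $u_0\in L^\infty$ gives a unique solution, which obeys the maximum and comparison principles. It satisfies $u_x=O(t^{-1/2})$ as $t\to0$. For $t\ge1$ the derivatives $u_x,u_{xx},u_t$ are bounded and uniformly H\"older continuous up to the wall, so the translates of $u$ are precompact in $C^{2,1}_{\rm loc}$. If $|u_0-b|\le\varepsilon$ for large $x$, comparison gives
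$$|u-b|\le\varepsilon+Ce^{Ct-x}.\eqno(2.1)$$

Define the wall flux and the potential of $u$ by
$$j_u(t)=f(g(t))-\tfrac12u_x(0,t),\qquad h(x,t)=\int_0^xu\,d\xi-\int_0^tj_u\,ds.\eqno(2.2)$$
Then
$$h_x=u,\qquad h_t+f(h_x)=\tfrac12h_{xx}.\eqno(2.3)$$
Let $\chi_R(x)=\chi(x-R)$, where $\chi$ is smooth and nonincreasing, equals $1$ for $x\le0$, and vanishes for $x\ge1$.

\medskip\noindent{\bf Proposition 2.1.} Let $u,v$ solve (1.4) with the same $g$, let $w=u-v$, and let $0<t_1<t_2$. Then for $R\geq 1$
$$\Big[\int_0^\infty\chi_Rw_+\,dx\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}(j_v-j_u)_+\,dt\le C(t_2-t_1)\sup_{x\ge R,\ t_1\le t\le t_2}w_+.\eqno(2.4)$$
If $j_u=j_v$ on $(t_1,t_2)$, then $u=v$ for these $t$.

\paragraph{Proof.}
We have $w_t+(Bw)_x=\frac12w_{xx}$, where $B=\int_0^1f'(v+sw)\,ds$ and $B_x$ are bounded. Hence Kato's inequality $(w_+)_t+(Bw_+)_x\le\frac12(w_+)_{xx}$ holds in distributions. Test it with $\chi_R(x)\min(x/\eta,1)$ and let $\eta\to0$. Since $w(0,t)=0$, the wall contributes only
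$$\lim_{\eta\to0}\frac{w_+(\eta,t)}{2\eta}=\tfrac12\big(w_x(0,t)\big)_+=(j_v-j_u)_+.$$
The remaining term is $\iint w_+(B\chi_R'+\frac12\chi_R'')$. This gives (2.4).

If $j_u=j_v$, then $w=w_x=0$ at the wall. The extension of $w$ by zero to $x<0$ lies in $H^{2,1}_{\rm loc}$ and satisfies $|w_t-\frac12w_{xx}|\le C(|w|+|w_x|)$. Such a function, if it vanishes on an open set, vanishes for all $x$ at the same times (Saut and Scheurer 1987). Thus $w=0$. \hfill$\square$

\medskip
Kato's inequality also applies on $x>X$ with $v$ equal to a constant $k$. If $u(X,t)<k$ for $t\ge t_0$, there is no boundary term. Provided that $(u-k)_+$ decays exponentially in $x$, it follows that
$$\int_X^\infty(u-k)_+\,dx\quad\hbox{is nonincreasing for }t\ge t_0.\eqno(2.5)$$

\section{The Periodic Solutions for an Arbitrary Flux}

{\bf Proposition 3.1.} Let $f$ and $g$ be $C^2$, with $g$ periodic.

(i) Every periodic solution of (1.4) tends to a constant $a$ as $x\to\infty$, uniformly in $t$, and its mean wall flux is $f(a)$. It is the only periodic solution with this limit, and we denote it by $U_a$. On the set $\mathcal A$ of all such limits, $f$ is strictly decreasing.

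(ii) For each $b\in\mathbb R$ there is exactly one $a\in\mathcal A$, denoted by $b^*$, such that
$$(s-a)\big(f(s)-f(a)\big)\ge0\quad\hbox{for all $s$ between $a$ and $b$}.\eqno(3.1)$$
The function $F(b)=f(b^*)$ is nonincreasing. It is locally Lipschitz in $(b,g)$, with the supremum norm for $g$.

(iii) If $u_0\in L^\infty$ and $u_0(x)\to b$ as $x\to\infty$, then
$$u(x,t)-U_{b^*}(x,t)\to0,\qquad t\to\infty,\eqno(3.2)$$
uniformly on bounded intervals of $x$. If $b\in\mathcal A$, the convergence is uniform on the half-line.

\medskip
Condition (3.1) says that the Riemann problem with left state $a$ and right state $b$ has no wave of negative speed.

\paragraph{Proof.}
{\bf 1. The limit at infinity.} Let $U$ be periodic and put $m(x)=\langle U\rangle$, $J=\langle j_U\rangle$. Averaging the equation, and its product with $U$, we find
$$m'=2\big(\langle f(U)\rangle-J\big),\qquad
\Big\langle\tfrac12UU_x-\int_0^Usf'(s)\,ds\Big\rangle'=\tfrac12\langle U_x^2\rangle.\eqno(3.3)$$
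Thus $\langle U_x^2\rangle$ is integrable. Every limit of translates of $U$ as $x\to\infty$ is therefore a solution independent of $x$, hence a constant. Consequently $U-m$, $U_x$ and $f(m)-J$ tend to zero uniformly in $t$.

The limit points of $m$ form an interval $I$ on which $f=J$. If $I$ had positive length, (3.3) would give $m'=0$ whenever $x$ is large and $m$ lies in the middle third of $I$. Then $m$ could not cross that third, which is a contradiction. Hence $U\to a$ and $J=f(a)$.

{\bf 2. Uniqueness.} Let $U,V$ be periodic with limits $a\le a'$. Apply (2.4) over one period. The first term vanishes, and the right side tends to zero as $R\to\infty$. Thus $j_V\le j_U$, and $f(a')\le f(a)$. If equality holds, then $j_V=j_U$, and Proposition 2.1 gives $U=V$. This proves (i). In particular, a periodic solution is determined by its mean wall flux.

{\bf 3. Convergence for special initial values.} Suppose that $u_0=b$ for large $x$. By (2.1), $u(x,t+T)-u(x,t)$ decays exponentially in $x$. Apply (2.4) to these two solutions in both orders, and let $R\to\infty$. We obtain
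$$\int_1^\infty|j_u(t+T)-j_u(t)|\,dt<\infty.\eqno(3.4)$$
Hence the mean of $j_u$ over $[nT,(n+1)T]$ has a limit $J$.

Let $V$ be any subsequential limit of $u(x,t+nT)$. By (3.4), $j_V$ is periodic with mean $J$. Proposition 2.1 then shows that $V$ is periodic. By step 2, $V$ does not depend on the subsequence, so the whole sequence converges.

If $v_0$ also equals $b$ for large $x$, (2.4) gives $\int_1^\infty|j_u-j_v|\,dt<\infty$. Thus $J$ depends only on $b$ and $g$. We now {\it define} $F(b)=J$, and we define $b^*$ as the limit of $V$ at infinity. Then $F(b)=f(b^*)$. It will be shown in step 6 that this $b^*$ is the one described in (ii).

{\bf 4. The function $F$.} If $u\le v$, then $j_u\ge j_v$, so $F$ is nonincreasing. Next take constant initial values $b,\tilde b$ and boundary values $g,\tilde g$, with $|b-\tilde b|\le\varepsilon$ and $|g-\tilde g|\le\varepsilon$. By (2.3) the difference $H$ of the two potentials satisfies
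$$H_t+BH_x=\tfrac12H_{xx},\qquad|H(x,0)|\le\varepsilon x,\qquad|H_x(0,t)|\le\varepsilon.$$
The function $\varepsilon(x+2e^{-x}+Ct)$, with $C=1+\sup|B|$, is a supersolution of this Neumann problem. Hence $|H(0,t)|\le\varepsilon(2+Ct)$. Dividing by $t$ and using (2.2), we find that the two values of $F$ differ by at most $C\varepsilon$.

{\bf 5. Convergence in general.} If $u_0\to b$, then $u_0$ lies between two functions which equal $b-\varepsilon$ and $b+\varepsilon$ for large $x$ and are bounded independently of $\varepsilon$. Every subsequential limit of $u(x,t+nT)$ therefore lies between the periodic solutions with mean wall fluxes $F(b\mp\varepsilon)$. By compactness and steps 2 and 4, both of these tend to $U_{b^*}$ as $\varepsilon\to0$. This proves (3.2). Taking $u=U_a$ shows that $a^*=a$ for $a\in\mathcal A$.

{\bf 6. Condition (3.1).} We have $F(b^*)=F(b)$ and $F$ is monotone. Hence $s^*=b^*$ for all $s$ between $b^*$ and $b$, and it suffices to verify (3.1) at $s=b$.

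Suppose that $b^*<b$; the other case is symmetric. Take $u_0\equiv b$, and choose $X$ with $U_{b^*}(X,\cdot)<b$. By (3.2), $u(X,t)<b$ for large $t$. By (2.5), $\int_0^\infty(u-b)\,dx$ is bounded above. Its time derivative is $j_u-f(b)$, whose long time mean is $f(b^*)-f(b)$. Hence $f(b)\ge f(b^*)$.

Suppose that two points $a<a'$ of $\mathcal A$ satisfy (3.1). If $b\notin(a,a')$, one of the two conditions gives $f(a)\le f(a')$. If $b\in(a,a')$, they give $f(a)\le f(b)\le f(a')$. Both cases contradict (i). This proves (ii).

{\bf 7. Uniform convergence.} Let $b\in\mathcal A$ and $\varepsilon>0$. Choose $X$ so that $|U_b-b|<\varepsilon/2$ for $x\ge X$. Then $|u(X,t)-b|<\varepsilon$ for large $t$. On $x>X$ put $z=(u-b-\varepsilon)_+$, which has bounded support by (2.1). By (2.5), $\|z\|_1$ is bounded. Multiplying the equation by $z$ gives $\frac d{dt}\|z\|_2^2=-\|z_x\|_2^2$. Nash's inequality $\|z\|_2^6\le C\|z\|_1^4\|z_x\|_2^2$ now yields $\|z\|_2\to0$. Since $z_x$ is bounded, $\sup z\to0$. The same argument applies to $(b-\varepsilon-u)_+$. \hfill$\square$

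\medskip
We call the points of $\mathcal S=\{a\in\mathcal A:f'(a)\ge0\}$ the {\it streaming states}.

\medskip\noindent{\bf Proposition 3.2.} Each interval on which $f$ is nondecreasing contains at most one streaming state. The set $\mathcal A$ consists of $\mathcal S$ and of those $b$ for which no $a\in\mathcal S$ satisfies (3.1).

If $f$ is strictly convex with its minimum at $0$, there is exactly one streaming state $a(g)\geq 0$, and
$$\mathcal A=\{a(g)\}\cup\{b<0:f(b)>f(a(g))\}.\eqno(3.5)$$
In this case $a(g)$ is continuous and nondecreasing in $g$, and $a(g)\le\max g_+$. If $g$ is not constant, then $a(g)>\langle g\rangle$.

\paragraph{Proof.}
The first statement follows from (i). If $b\notin\mathcal A$, then $b^*\ne b$, and (3.1) gives $f'(b^*)\ge0$. If $b\in\mathcal A$, the only point of $\mathcal A$ satisfying (3.1) is $b$. This proves the second statement.

For convex $f$ it follows that $b^*\in\mathcal S$ for every $b\ge0$, and that $\mathcal S$ is a single point. Condition (3.1) then gives (3.5). Continuity follows from $f(a(g))=F(0)$. The monotonicity and the upper bound follow from (3.2) and comparison, with $u_0\equiv0$.

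Finally, (3.3) and Jensen's inequality give $m'\ge2(f(m)-f(a(g)))$, strictly at $x=0$ if $g$ is not constant. If $m(0)\ge a(g)$, then $m$ increases for all $x$ and cannot tend to $a(g)$. \hfill$\square$

\medskip
If $g$ is constant, uniqueness forces $U_a$ to be stationary, so $\frac12U_a'=f(U_a)-f(a)$. The only possible $a\in\mathcal A$ with $f'(a)>0$ is then $a=g$. The next result shows that an oscillating wall cannot in general be replaced by any constant Dirichlet value.

\medskip\noindent{\bf Proposition 3.3.} Let $f_0\in C^2$ be supported in $[-1,1]$. Suppose that on each of $N$ disjoint intervals $[s_i,s_i']$ we have $f_0'>0$ and $f_0(s_i)<0<f_0(s_i')$. Let $f(u)=\varepsilon f_0(u/\varepsilon)$ and $g=\cos t$. Then for small $\varepsilon$ there are at least $N$ streaming states with $f'(a)>0$.

\paragraph{Proof.}
Fix $\delta>0$. We claim that for small $\varepsilon$ every periodic solution has $|J|\le\delta\varepsilon$. For $n\neq0$ the Fourier coefficients of $U$ and $f(U)$ satisfy $U_n''-2inU_n=2f_n'$. The Dirichlet Green function of this equation obeys $|\partial_yG_n(x,y)|\le e^{-|x-y|}$. Integration by parts and Parseval's identity give
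$$U=m(x)+e^{-x}\cos(t-x)+r,\qquad\langle r^2\rangle^{1/2}\le4\varepsilon\max|f_0|.$$

Suppose that $\max(|m|,e^{-x})\ge K\varepsilon$, with $K$ large. Then $|m+e^{-x}\cos(t-x)|\le\sqrt K\varepsilon$ during a fraction $O(K^{-1/4})$ of the period, and $|r|\ge(\sqrt K-1)\varepsilon$ during a fraction $O(K^{-1})$. At all other times $f(U)=0$. Fix $K$, independent of $\varepsilon$, so large that $|\langle f(U)\rangle|\le\delta\varepsilon/2$ at such $x$.

If $J>\delta\varepsilon$, then (3.3) gives $m'<-\delta\varepsilon$ at such $x$. For small $\varepsilon$ this includes $0\le x\le K/\delta$. Since $m(0)=0$, we get $m(K/\delta)<-K\varepsilon$. Thus $m'<-\delta\varepsilon$ for all $x$, which is impossible. The case $J<-\delta\varepsilon$ is symmetric, and the claim follows.

For small $\delta$ we now have $f(\varepsilon s_i)<F(\varepsilon s_i)$ and $f(\varepsilon s_i')>F(\varepsilon s_i')$. By (3.1) and the monotonicity of $b\mapsto b^*$,
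$$\varepsilon s_i<(\varepsilon s_i)^*\le(\varepsilon s_i')^*<\varepsilon s_i'.\eqno\square$$

\section{The Solution of the Burgers Problem}

From now on $a(q)$ denotes the streaming state of
$$w_t+ww_x=\tfrac12w_{xx},\qquad w(0,t)=q(t).\eqno(4.1)$$
By (3.5), $\mathcal A=(-\infty,-a(q))\cup\{a(q)\}$, and $b^*=a(q)$ for $b\ge-a(q)$.

\medskip\noindent{\bf Proposition 4.1.} Let $\beta>0$ and $c\in\mathbb R$. The equation
$$c=a(\beta\cos t-c)\eqno(4.2)$$
has a unique root $c_*$, and $0<c_*<\beta$. The problem (1.1)--(1.2) has a solution if and only if $c>c_*$. This solution is unique, and it attracts uniformly every solution with $u(0,t)=\cos t$ whose initial value tends to zero at infinity. If $c\le c_*$, all such solutions converge locally to a periodic solution with a positive limit at infinity.

\paragraph{Proof.}
The function $w=\beta u-c$ satisfies (4.1) with $q=\beta\cos t-c$. By Proposition 3.2, $c-a(q)$ is continuous and strictly increasing in $c$. It is negative at $c=0$ and positive at $c=\beta$. This gives $c_*$.

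A solution of (1.1)--(1.2) exists if and only if $-c\in\mathcal A$. Since $a(q)>\langle q\rangle=-c$, this means $c>a(q)$, that is, $c>c_*$. The rest follows from Proposition 3.1. For $c\le c_*$ the limit at infinity is $(a(q)+c)/\beta>0$. \hfill$\square$

\medskip
The recurrence in the next proof is that of Fokas and Stuart. We add its convergence for all parameters, by the classical argument of Weyl, and the sign information which identifies $c_*$.

\medskip\noindent{\bf Proposition 4.2.} For $c>0$ let $\kappa_n=(c^2+2in)^{1/2}$, with ${\rm Re}\,\kappa_n>0$. The continued fractions generated by
$$r_n=\frac{\beta/2}{c+\kappa_n-\frac\beta2r_{n+1}},\qquad n\ge1,\eqno(4.3)$$
converge, and $|r_n|\le\beta/(2\,{\rm Im}\,\kappa_n)$. Put $\rho=\beta\,{\rm Re}\,r_1/(2c)$. Then $c_*$ is the largest root of $\rho=1$. For $c>c_*$ we have $\rho<1$ and $u=-\Phi_x/(\beta\Phi)$, where
$$\Phi=1-\rho+\rho e^{-2cx}+2\,{\rm Re}\sum_{n\ge1}r_1\cdots r_n\,e^{int-(c+\kappa_n)x}>0.\eqno(4.4)$$

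\paragraph{Proof.}
The map $r_{n+1}\mapsto r_n$ sends the closed lower half-plane into itself. It is bounded there by $\beta/(2\,{\rm Im}\,\kappa_n)$ and has the square of this number as a Lipschitz constant. Since this number tends to zero, (4.3) has exactly one solution in the closed lower half-plane, namely the limit of the truncated fractions.

For $c>c_*$ let $u$ solve (1.1)--(1.2). For $c=c_*$ let $u$ be the periodic solution which tends to $2c/\beta$. In both cases the mean wall flux for $f=\beta u^2/2-cu$ is zero, so the potential $h$ is periodic. The function $\Phi={\rm const}\cdot e^{-\beta h}$ is positive and periodic, grows more slowly than any exponential, and satisfies
$$\Phi_t=\tfrac12\Phi_{xx}+c\Phi_x,\qquad\Phi_x(0,t)+\beta\cos t\,\Phi(0,t)=0.$$
Normalize it by $\langle\Phi(0,\cdot)\rangle=1$. Since ${\rm Re}\,\kappa_n>c$, its Fourier coefficients are $B_ne^{-(c+\kappa_n)x}$ for $n\ge1$, and its mean is $1-\tilde\rho+\tilde\rho e^{-2cx}$ for some $\tilde\rho$. With $B_0=1$, the boundary condition becomes
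$$2c\tilde\rho=\beta\,{\rm Re}\,B_1,\qquad(c+\kappa_n)B_n=\tfrac\beta2(B_{n-1}+B_{n+1}).$$
Multiplying the $k$th equation by $\bar B_k$ and summing imaginary parts, we find
$$\sum_{k\ge n}{\rm Im}\,\kappa_k\,|B_k|^2=\tfrac\beta2\,{\rm Im}\,(\bar B_nB_{n-1}).$$
If one $B_n$ vanished, all later ones would vanish, and the recurrence would give $B_0=0$. Thus the ratios $B_n/B_{n-1}$ exist, lie in the lower half-plane, and satisfy (4.3). Hence they equal $r_n$, and $\tilde\rho=\rho$.

Positivity gives $\rho\le1$. Also $\langle\Phi\rangle'/\langle\Phi\rangle\to-\beta u(\infty,t)$. This limit is $0$ for $c>c_*$, so that $\rho<1$. It is $-2c$ for $c=c_*$, so that $\rho=1$. \hfill$\square$

\medskip
We now describe how the solution is lost at the threshold. The next result holds for every periodic $q\in C^2$. In particular it applies to (1.1) with $c=c_*$ and an integrable initial value.

\medskip\noindent{\bf Proposition 4.3.} Suppose that $a=a(q)>0$, and let $W$ be the periodic solution of (4.1) with limit $a$. There is a constant $x_0$, depending only on $q$, such that every solution with $w_0+a\in L^1\cap L^\infty$ satisfies
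$$\sup_{x\ge0}\Big|w-W+a+a\tanh a\Big(x-\frac{\log t}{2a}-x_0\Big)\Big|\to0,\qquad t\to\infty.\eqno(4.5)$$

\paragraph{Proof.}
If $h$ is the potential of a solution of (4.1), then $\theta=e^{-h}$ satisfies
$$\theta_t=\tfrac12\theta_{xx},\qquad\theta_x(0,t)+q(t)\theta(0,t)=0.\eqno(4.6)$$
Put $\mu=a^2/2$, $\omega=2\pi/T$ and, in this proof, $\kappa_n=(2\mu+2i\omega n)^{1/2}$. For real periodic $y=\sum y_ne^{i\omega nt}$ define
$$Ey=\sum y_ne^{i\omega nt-\kappa_nx},\qquad Ny=\sum\kappa_ny_ne^{i\omega nt}.$$
The solution $W$ gives $\theta_*=e^{\mu t}\Phi$, where $\Phi=Ey>0$ and $(N-q)y=0$. Moreover $e^{ax}\Phi\to y_0>0$ as $x\to\infty$.

The operator $N-q:H^{1/2}\to L^2$ is a compact perturbation of an isomorphism, so it has index zero. Since $q\in C^2$, the solutions used below lie in $H^{5/2}$. Suppose that $\tilde y$ is in the kernel and $\tilde y_0=0$. Then $v=E\tilde y/\Phi$ is periodic, tends to zero at infinity, and satisfies $v_t+Wv_x=\frac12v_{xx}$, $v_x(0,t)=0$. The maximum principle and Hopf's lemma give $v=0$. Thus the kernel is spanned by $y$, and the range has codimension one.

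We can therefore find $(\alpha,K)\ne(0,0)$ and $\tilde y$ with $(N-q)\tilde y=\alpha(a+q)-KN^{-1}y$. Then
$$\theta^\sharp=e^{\mu t}\big(\alpha e^{ax}+Kt\Phi-KxEN^{-1}y+E\tilde y\big)\eqno(4.7)$$
solves (4.6). Indeed, the terms containing $K$ are $K\partial_\mu(e^{\mu t}Ey)$, with $y$ held fixed.

If $\alpha=0$, we may take $K=1$. Then $\theta^\sharp\le C\theta_*$ at $t=0$, and hence for all $t$, which is false at $x=0$. So we may take $\alpha=1$. Adding a multiple of $\theta_*$ makes $\theta^\sharp$ positive at $t=0$, and hence for all $t>0$. Thus $K\ge0$. If $K=0$, then $w^\sharp=-\theta^\sharp_x/\theta^\sharp$ is a periodic solution with limit $-a\notin\mathcal A$. Therefore $K>0$.

The last two terms in the bracket in (4.7), and their $x$-derivatives, are $O((1+x)e^{-ax})$. This is $o(e^{ax}+Kt\Phi)$ as $t\to\infty$, uniformly in $x$. Hence $\theta_*/\theta^\sharp=O(1/t)$ and
$$w^\sharp=W-\frac{(W+a)e^{ax}}{e^{ax}+Kt\Phi}+o(1)=W-\frac{2a}{1+Ky_0te^{-2ax}}+o(1),$$
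uniformly in $x$. This is (4.5) for $w^\sharp$, with $e^{2ax_0}=Ky_0$.

For the given solution, $e^{-ax}\theta(x,0)$ tends to a constant $C_0>0$. For every $\varepsilon>0$ we thus have $|\theta-C_0\theta^\sharp|\le\varepsilon\theta^\sharp+C_\varepsilon\theta_*$ at $t=0$, and hence for all $t$. So $\log(\theta/\theta^\sharp)\to\log C_0$ uniformly in $x$. Its $x$-derivative $w^\sharp-w$ is uniformly Lipschitz, and therefore tends to zero uniformly. \hfill$\square$

\section{The Analysis of (1.1)--(1.2) as $\beta\to0$}

{\bf Proposition 5.1.} As $\beta\to0$,
$$c_*=\frac{\beta^2}8-\frac{\beta^4}{64\sqrt2}+O(\beta^6).\eqno(5.1)$$
For fixed $K$, uniformly in $x\ge0$, in $t$ and in $c_*<c\le K\beta^2$,
$$u=e^{-x}\cos\zeta+\beta u_1+\frac{2c/\beta}{1+(c/c_*-1)e^{2cx}}+O(\beta^2),\eqno(5.2)$$
where $\zeta=t-x$, $\zeta'=2t-\sqrt2x$, and
$$4u_1=e^{-\sqrt2x}(\cos\zeta'+\sin\zeta')-e^{-2x}(1+\cos2\zeta+\sin2\zeta).$$

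\paragraph{Proof.}
For $0<c\le1$, Proposition 4.2 gives $|r_n|\le C\beta/\sqrt n$. Put $R(c)=\frac\beta2{\rm Re}\,r_1$. Then $c_*=R(c_*)=O(\beta^2)$. For $c=O(\beta^2)$, two steps of (4.3) give
$$R(c)=\frac{\beta^2}4\,{\rm Re}\Big(1+i+c-\frac{\beta^2}{4\sqrt2(1+i)}+O(\beta^4)\Big)^{-1}=\frac{\beta^2}8-\frac{\beta^4}{64\sqrt2}+O(\beta^6).$$
This proves (5.1).

For $c_*<c\le K\beta^2$ we have $0<\rho<1$. Hence $D=1-\rho+\rho e^{-2cx}$ lies between $e^{-2cx}$ and $1$. By (4.3) and (4.4),
$$\Phi=D+\beta E_1+\beta^2E_2+O(\beta^3e^{-x/2}),$$
$$E_1=\tfrac12e^{-x}(\cos\zeta+\sin\zeta),\qquad E_2=\frac{e^{-\sqrt2x}\sin\zeta'}{4\sqrt2},$$
and this expansion may be differentiated in $x$. Since $1/D=1+O(\beta^2xe^{2cx})$, we obtain uniformly
$$u=-E_{1x}+\beta(E_1E_{1x}-E_{2x})+\frac{2c/\beta}{1+(\rho^{-1}-1)e^{2cx}}+O(\beta^2).$$
The first two terms are those of (5.2).

It remains to replace $\rho$. Subtracting (4.3) at two values of $c$ gives $|\Delta r_n|\le C\beta|\Delta c|+C\beta^2|\Delta r_{n+1}|$. Taking the supremum over $n$, we find $|R(c)-c_*|\le C\beta^2(c-c_*)$. Therefore
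$$\rho^{-1}-1=\frac{c-R(c)}{R(c)}=\Big(\frac c{c_*}-1\Big)\big(1+O(\beta^2)\big).$$
The last factor changes $u$ by $O(\beta^3)$. \hfill$\square$

\medskip
For $c=k\beta^2$ with $k>1/8$, equation (5.2) contains both approximations (1.3). For $k<1/8$ and small $\beta$ there is no solution. In the case $k=1/8$, which Fokas and Stuart excluded, the solution exists for small $\beta$. Its outer layer is then a shock centred at $x\sim8\beta^{-2}\log(1/\beta)$.

\section{The Analysis of (1.1)--(1.2) as $\beta\to\infty$}

For large $\beta$ the streaming is generated while $g>0$, and the intervals on which $g<0$ produce a logarithmic correction.

\medskip\noindent{\bf Proposition 6.1.} Suppose that the periodic function $g\in C^2$ has zeros and that all of them are simple. Let $\tau_j$ be the lengths of the intervals on which $g<0$, counted over one period. Let $-\gamma_j$ and $\gamma_j'$ be the slopes of $g$ at their two ends. Then, as $\beta\to\infty$,
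$$a(\beta g)^2=\beta^2\langle g_+^2\rangle-\frac1T\sum_j\log\frac{\beta^2\gamma_j\gamma_j'\tau_j^3}{2\pi}+o(1),\eqno(6.1)$$
uniformly on $C^2$-compact sets of such $g$. Furthermore,
$$c_*=\beta\cos\varphi-\frac{\log\big(4\pi^{-1}\beta^2(\pi-\varphi)^3\sin^2\varphi\big)+o(1)}{4\beta\,[\sin\varphi+(\pi-\varphi)\cos\varphi]},\eqno(6.2)$$
where $\varphi$ is the unique root in $(0,\pi/2)$ of $\varphi-3\sin\varphi\cos\varphi=2(\pi-\varphi)\cos^2\varphi$.

\paragraph{Proof.}
Let $S(t,s)$ be the solution operator of (4.6) in $L^2(0,\infty)$. It preserves positivity and increases with $q$. Its adjoint is obtained by reversing time in $q$. Define
$$\hat S(t,s)=\exp\Big(-\frac12\int_s^tq_+^2\Big)S(t,s),\qquad\psi_q(x)=\sqrt{2q}\,e^{-qx},$$
and write $(\phi\otimes\psi)\theta=(\psi,\theta)\phi$. Errors in operators are measured in the operator norm. The following three facts are proved in the Appendix.

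(a) $\|\hat S\|\le1$. If $q>0$ on $[s,t]$, $I=\int_s^tq'^2q^{-4}$ and $Q=\int_s^tq^2$, then
$$\hat S(t,s)=\psi_{q(t)}\otimes\psi_{q(s)}+O(I^{1/2}+e^{-Q/4}).$$

(b) For $q=-t$ there is a positive solution $\Theta$ of (4.6) whose moments $M_k=\int x^k\Theta\,dx$ satisfy, as $t\to+\infty$,
$$M_0=O(t^{-1/2}),\qquad M_1\to\sqrt\pi,\qquad M_3=O(t).$$

(c) For $q=-t$ and $K_1,K_2\to\infty$,
$$\hat S(K_2,-K_1)=\Theta(\cdot,K_2)\otimes\Xi+O(e^{-K_1^3/6}),\qquad\|\Xi-\psi_{K_1}\|\to0.$$

We take $q=\beta g$ and $\delta=\beta^{-3/5}$, and cut the period at distance $\delta$ from the zeros of $g$. Below, $\psi$ and $\psi'$ denote $\psi_q$ at the beginning and at the end of the interval considered.

{\bf 1. The intervals where $g>0$.} On such an interval, shortened by $\delta$ at each end, $I=O(\beta^{-2}\delta^{-3})\to0$ and $Q\to\infty$. By (a), $\hat S=\psi'\otimes\psi+o(1)$.

{\bf 2. The intervals where $g<0$.} Let $(d,d')$ be such an interval, with data $\tau,\gamma,\gamma'$. Put $P=\hat S(d'+\delta,d-\delta)$. We claim that
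$$P=\Lambda\big(\psi'\otimes\psi+o(1)\big),\qquad\Lambda=\Big(\frac{2\pi}{\beta^2\gamma\gamma'\tau^3}\Big)^{1/2}.\eqno(6.3)$$

For $|t-d|\le\delta$, the function $q$ lies between $q^\pm=-\beta\gamma(t-d)\pm C\beta\delta^2$. Similar bounds hold near $d'$. On $[d+\delta,d'-\delta]$ we have $q\le-L$, where $L$ is a fixed multiple of $\beta\delta$. There we take $q^+=-L$, and we let $q^-$ stand for the Dirichlet condition.

Let $P^\pm$ be the corresponding normalized operators. Their normalizing factors differ from that of $P$ by $\exp O(\beta^2\delta^4)\to1$. Hence, in the order defined by positivity,
$$(1-o(1))P^-\le P\le(1+o(1))P^+.$$
The norm is monotone on positivity preserving operators, so it suffices to prove (6.3) for $P^\pm$.

Near $d$, measure $x$ in units of $\ell=(\beta\gamma)^{-1/3}$ and time in units of $\ell^2$, from the zero of $q^\pm$. We obtain the situation of (c), with $K_1,K_2\sim\delta/\ell^2$, which is of order $\beta^{1/15}$. The first factor of $P^\pm$ is therefore
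$$\Theta_\ell\otimes(\psi+o(1))+O(\beta^{-2}),\qquad\Theta_\ell(x)=\ell^{-1/2}\Theta(x/\ell,K_2).$$
Here $\|\Theta_\ell\|\le\|\Theta(\cdot,0)\|$. By time reversal, the last factor is $(\psi'+o(1))\otimes\Theta_{\ell'}+O(\beta^{-2})$, where $\ell'=(\beta\gamma')^{-1/3}$.

Let $p$ be the centred Gaussian density with variance $\tau-2\delta$. The middle factors are contractions with the kernels
$$R^-=p(x-y)-p(x+y),\qquad R^+=R^--2\int_0^\infty e^{-Lz}p'(x+y+z)\,dz.$$
Using $|p'(z)|\le C|z|$ and $p''(z)=p''(0)+O(z^2)$, we find for all $x,y\ge0$
$$R^\pm=\sqrt{2/\pi}\,(\tau-2\delta)^{-3/2}xy+O\big(xy(x^2+y^2)+(x+y)L^{-1}+L^{-2}\big).$$
By (b), the moments of $\Theta_\ell$ of orders $0,1,3$ equal $\ell^{3/2}$ times $O(\delta^{-1/2})$, $\sqrt\pi+o(1)$ and $O(\delta)$ respectively. Also $L\delta^{1/2}$ is of order $\beta^{1/10}\to\infty$. Consequently
$$(\Theta_{\ell'},R^\pm\Theta_\ell)=(\ell\ell')^{3/2}\big(\sqrt{2\pi}\,\tau^{-3/2}+o(1)\big)=\Lambda(1+o(1)).$$
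Since $\beta^{-2}=o(\Lambda)$, this proves (6.3).

{\bf 3. The full period.} Multiplying the factors, we find that the operator over one period, started at one of the cuts, is
$$M=\Big(\prod_j\Lambda_j\Big)\big(\psi\otimes\psi+o(1)\big).$$
It has a simple dominant eigenvalue $\lambda=(1+o(1))\prod\Lambda_j$, with the nonzero, nonnegative eigenfunction $\lim\lambda^{-n}M^n\psi$. The corresponding solution $\theta$ of (4.6) is positive by the maximum principle. It satisfies $\theta(x,t+T)=e^{\mu T}\theta(x,t)$, where
$$\mu=\tfrac12\beta^2\langle g_+^2\rangle+T^{-1}\log\lambda>0.$$
The Fourier modes of $e^{-\mu t}\theta$ are multiples of $\exp(i\omega nt-(2\mu+2i\omega n)^{1/2}x)$. The mode $n=0$ is positive and decays most slowly. Hence $-\theta_x/\theta$ is a periodic solution of (4.1) with limit $\sqrt{2\mu}>0$. By Proposition 3.2, $a(\beta g)^2=2\mu$, which is (6.1). All the estimates are uniform on compact sets of $g$.

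{\bf 4. The threshold.} Put $c=\beta s$ and $g=\cos t-s$. If $s=\cos\phi$, then $\gamma=\gamma'=\sin\phi$ and $\tau=2(\pi-\phi)$. Let $Z(s)=\langle(\cos t-s)_+^2\rangle-s^2$. Direct integration gives
$$2\pi Z=\phi-3\sin\phi\cos\phi-2(\pi-\phi)\cos^2\phi,\qquad Z'(s)=-\tfrac2\pi[\sin\phi+(\pi-\phi)\cos\phi].$$
Since $Z(0)>0>Z(1)$ and $Z'<0$, there is a unique zero $\cos\varphi$ in $(0,1)$. By (6.1) and the monotonicity in Proposition 4.1, $c_*/\beta\to\cos\varphi$. Equations (4.2) and (6.1) now give
$$2\pi\beta^2Z(c_*/\beta)=\log\big(4\pi^{-1}\beta^2(\pi-\varphi)^3\sin^2\varphi\big)+o(1).$$
Expanding $Z$ at its zero yields (6.2). \hfill$\square$

\section*{Appendix}

\paragraph{The Analysis of equation (4.6).}
The estimates below are of adiabatic type. Solvable models of a bound state reaching the continuum are known for the Schr\"odinger equation (Demkov 1964; Sokolovski and Pons 2015; Fedotov 2016), and the function $\Theta$ is a parabolic counterpart of them.

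\paragraph{Proof of (a).}
Let $H=-\frac12\partial_x^2$ with the boundary condition in (4.6). If $q\le0$, then $H\ge0$. If $q>0$, its only negative eigenvalue is $-q^2/2$, with eigenfunction $\psi=\psi_q$. Hence
$$H+\tfrac12q^2\ge\tfrac12q^2(1-\psi\otimes\psi).\eqno({\rm A}.1)$$
This gives $\|\hat S\|\le1$.

Let $q>0$ and $\|\theta_0\|=1$, and write $\theta=\hat S\theta_0=\alpha\psi+\eta$ with $\eta\perp\psi$. Then
$$(\|\theta\|^2)'\le-q^2\|\eta\|^2,\qquad\alpha'=(\eta,\psi_t),\qquad\|\psi_t\|=\frac{|q'|}{2q}.$$
Thus $\int q^2\|\eta\|^2\le1$, and the Cauchy--Schwarz inequality gives $|\alpha(t)-\alpha(s)|\le\frac12I^{1/2}$. Moreover
$$(\|\eta\|^2)'\le-q^2\|\eta\|^2+\frac{|q'|}q\|\eta\|\le-\frac{q^2}2\|\eta\|^2+\frac{q'^2}{2q^4}.$$
Therefore $\|\eta(t)\|^2\le e^{-Q/2}+I/2$, which proves (a).

We also record a consequence of (A.1). The Gram determinant $\Gamma$ of two functions $\hat S\theta_1,\hat S\theta_2$ satisfies $\Gamma'=-2\sigma\Gamma$, where $\sigma$ is the trace of $H+q^2/2$ on their span. Since $\sigma\ge q^2/2$,
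$$\Gamma(t)\le e^{-Q}\Gamma(s).\eqno({\rm A}.2)$$

\paragraph{Proof of (b).}
Put
$$z=x+t^2/4,\qquad Y=e^{t^3/12+tx/2}{\rm Ai}(z),\qquad\Theta=-2\sqrt\pi\,Y_x.$$
The Airy equation gives $Y_t=\frac12Y_{xx}$ and $Y_{xx}=xY+tY_x$. Hence $\Theta$ solves (4.6) with $q=-t$. The function $e^{-tx}Y_x$ increases in $x$ and tends to zero, so $\Theta>0$.

We use the classical formulas, valid as $z\to+\infty$,
$${\rm Ai}(z)\sim\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{1/4}},\qquad{\rm Ai}'(z)\sim-\sqrt z\,{\rm Ai}(z).$$
As $t\to+\infty$ they give $\sqrt t\,Y(y\sqrt t,t)\to(2\pi)^{-1/2}e^{-y^2/2}$. The exponent $t^3/12+tx/2-\frac23z^{3/2}$ is concave in $x$, which provides a majorant $Ce^{-y/4}$. Now (b) follows from
$$M_0=2\sqrt\pi\,Y(0,t),\qquad M_k=2\sqrt\pi\,k\int_0^\infty x^{k-1}Y\,dx\quad(k\ge1).$$

\paragraph{Proof of (c).}
As $K\to\infty$, the same formulas give
$$(2K)^{-1/2}e^{K^3/6}\Theta(y/K,-K)\to e^{-y},$$
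with a majorant $C(1+y)e^{-y}$. Hence $\tilde\Theta=e^{K_1^3/6}\Theta(\cdot,-K_1)$ equals $\psi_{K_1}+o(1)$ in $L^2$.

Put $A=\hat S(0,-K_1)$ and $\Theta_0=\Theta(\cdot,0)$, so that $A\tilde\Theta=\Theta_0$. Apply (A.2) to $\tilde\Theta$ and an arbitrary $\theta_0$, with $Q=K_1^3/3$. The component of $A\theta_0$ orthogonal to $\Theta_0$ is then $O(e^{-K_1^3/6})\|\theta_0\|$. Thus
$$A=\Theta_0\otimes\Xi+O(e^{-K_1^3/6}),\qquad\Xi=A^*\Theta_0/\|\Theta_0\|^2.$$
By (a) on $[-K_1,-K_1/2]$, $\Xi$ is a bounded multiple of $\psi_{K_1}$ plus $o(1)$. The multiple tends to $1$, because $(\Xi,\tilde\Theta)=1$. Finally, $\hat S(K_2,0)$ is a contraction which maps $\Theta_0$ to $\Theta(\cdot,K_2)$. This proves (c).

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Andreianov, B. and Sbihi, K. (2015). Well-posedness of general boundary-value problems for scalar conservation laws. Trans. Amer. Math. Soc. 367.
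\item Demkov, Yu.N. (1964). Detachment of electrons in slow collisions between negative ions and atoms. Sov. Phys. JETP 19.
\item Fedotov, A. (2016). Adiabatic evolution generated by a one-dimensional Schr\"odinger operator with decreasing number of eigenvalues. arXiv:1609.09473.
\item Fokas, A.S. and Stuart, J.T. (2004). The time periodic solution of the Burgers equation on the half-line and an application to steady streaming. arXiv preprint, December 2004.
\item Forcadel, N., Imbert, C. and Monneau, R. (2023). Non-convex coercive Hamilton--Jacobi equations: Guerand's relaxation revisited. arXiv:2309.08224.
\item Freist\"uhler, H. and Serre, D. (2001). The $L^1$-stability of boundary layers for scalar viscous conservation laws. J. Dynam. Differential Equations 13.
\item Galise, G., Imbert, C. and Monneau, R. (2014). A junction condition by specified homogenization and application to traffic lights. arXiv:1406.5283.
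\item Guerand, J. (2016). Classification of nonlinear boundary conditions for 1D nonconvex Hamilton--Jacobi equations. arXiv:1609.08867.
\item Ladyzhenskaya, O.A., Solonnikov, V.A. and Ural'tseva, N.N. (1968). Linear and Quasi-linear Equations of Parabolic Type. Amer. Math. Soc.
\item Liu, T.-P., Matsumura, A. and Nishihara, K. (1998). Behaviors of solutions for the Burgers equation with boundary corresponding to rarefaction waves. SIAM J. Math. Anal. 29.
\item Liu, T.-P. and Nishihara, K. (1997). Asymptotic behavior for scalar viscous conservation laws with boundary effect. J. Differential Equations 133.
\item Liu, T.-P. and Yu, S.-H. (1997). Propagation of a stationary shock layer in the presence of a boundary. Arch. Rational Mech. Anal. 139.
\item Saut, J.-C. and Scheurer, B. (1987). Unique continuation for some evolution equations. J. Differential Equations 66.
\item Sokolovski, D. and Pons, M. (2015). Adiabaticity in a time dependent trap: a passage near continuum threshold. arXiv:1506.04019.
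\item Stuart, J.T. (1966). Double boundary layers in oscillatory viscous flow. J. Fluid Mech. 24.
\item Yuan, Y. (2025). Nonlinear effects of incoming time-periodic boundary conditions on shock waves for scalar conservation laws. arXiv:2510.26153.
\end{list}

\end{document}
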